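\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ONH}{\mathrm{ONH}}
\newcommand{\OPol}{\mathrm{OPol}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hodd}{H_{\mathrm{odd}}}
\newcommand{\Lot}{\otimes^{L}}

\title{Odd link homology deforms to Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that cyclotomic odd nilHecke algebras of even level deform, up to a Clifford factor, to cyclotomic KLR algebras for copies of $\mathfrak{sl}_3$. More generally, the tensor product algebras built from the quiver Hecke superalgebra of $\mathfrak{osp}_{1|2n}$ deform to Webster's algebras for $\mathfrak{sl}_{2n+1}$, compatibly with crossings, cups and caps. For every non-spinor color of $\mathfrak{so}_{2n+1}$ we obtain an odd link homology, and a spectral sequence from it to a tensor product of Khovanov--Rozansky homologies for $\mathfrak{sl}_{2n+1}$. In rank one, the odd homology of color $2k$ converges to the $k$-th tensor power of $\mathfrak{sl}_3$ homology.
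\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Ellis, Khovanov and Lauda \cite{EKL} studied the odd nilHecke algebra as a first step towards a representation theoretic account of odd Khovanov homology \cite{ORS}. The algebra was found independently by Kang, Kashiwara and Tsuchioka \cite{KKT}, and is a nil version of Wang's spin Hecke algebra \cite{Wa}. It has since led to odd categorifications of quantum $\mathfrak{sl}_2$ \cite{EL} and of quantum Kac--Moody superalgebras \cite{HW}. In finite type there is one family, the diagram $B_n$ with its short root odd, which belongs to $\mathfrak{osp}_{1|2n}$. Mikhaylov and Witten \cite{MiW} predicted link homologies for this family; see also \cite[Remark 1.5]{SV}.

The odd theory agrees modulo $2$ with the even theory for $\mathfrak{so}_{2n+1}$, and the link polynomials agree up to a change of variable \cite{Cl}. The authors of \cite{EKL} nevertheless expected the two theories to be essentially different. What, then, does the odd theory know? We show that it knows about $\mathfrak{sl}_{2n+1}$.

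The mechanism can be seen on two strands. The intertwiner of the nilHecke algebra squares to $-1/(x_1-x_2)^2$. Its odd counterpart squares to
\[
-\frac{x_1^2+x_2^2}{(x_1^2-x_2^2)^2}.
\]
Because of the numerator, strands on which $x^2$ has eigenvalues $u$ and $-u$ behave like adjacent nodes of a Dynkin diagram. Moving the eigenvalues away from zero therefore turns one odd node into $A_2$, and turns $B_n$ into $A_{2n}$. In characteristic $2$ the two eigenvalues coincide and the effect disappears.

To state the consequence for links, let $\varpi_i$ be the highest weight of the $\mathfrak{so}_{2n+1}$-module $\Lambda^i\mathbb{C}^{2n+1}$, for $1\le i\le n$. The non-spinor dominant weights are the sums of the $\varpi_i$. Let $KR_N(L;i)$ be the $\mathfrak{sl}_N$ Khovanov--Rozansky homology \cite{KR} of $L$ colored by $\Lambda^i\mathbb{C}^N$. Throughout, $\Z_2$ is the ring of $2$-adic integers and $\kk$ is an algebraic closure of its fraction field.

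\begin{thm}\label{thm-main}
Let $L$ be an oriented link colored by non-spinor dominant weights of $\mathfrak{so}_{2n+1}$.
\begin{enumerate}
\item The quiver Hecke superalgebra of $\mathfrak{osp}_{1|2n}$ gives a bigraded link invariant $\Hodd(L)$. It is the homology of a complex of free $\Z_2$-modules whose reduction modulo $2$ computes Webster's $\mathfrak{so}_{2n+1}$ homology over $\F_2$.
\item If all components have color $\varpi_{i_1}+\dots+\varpi_{i_r}$, there is a spectral sequence
\[
\Hodd(L)\otimes\kk\ \Longrightarrow\ KR_{2n+1}(L;i_1)\otimes\dots\otimes KR_{2n+1}(L;i_r)
\]
whose pages are link invariants.
\end{enumerate}
\end{thm}

The main point is (2), and Theorem \ref{thm-ss} gives a version for arbitrary colorings. For $n=1$ the algebra in question is the odd nilHecke algebra, and $\Hodd$ categorifies the colored Jones polynomial of highest weight $2k$. Its spectral sequence converges to the $k$-th tensor power of Khovanov's $\mathfrak{sl}_3$ homology \cite{Kh}. The spectral sequences of Lee \cite{Lee} and Rose--Wedrich \cite{RW} lower the rank of the Lie algebra, whereas this one doubles it. For the vector representation, (2) has the shape of the universal differentials from Kauffman to HOMFLYPT homology conjectured by Gukov and Walcher \cite{GW}.

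Several ideas are borrowed. The tensor product algebras and their link homologies are Webster's \cite{Web}, and we rely on his theory at both ends of our deformation. Separating the eigenvalues of the dots to find a KLR algebra goes back to Brundan--Kleshchev \cite{BK} and Rouquier \cite{Rou}, and in the super case to \cite{KKT}. Webster's \emph{unfurling} \cite{WebU} applies this to even KLR algebras, and combines it with semicontinuity of dimension, as we do. Unfurling even $B_n$ gives $D_{n+1}$, and in rank one it gives no edges at all. Intertwiners with Clifford coefficients are due to Nazarov \cite{Na}. Lifting rigid complexes from a residue field follows Rickard \cite{Ri}.

We do not treat spinor colors. In particular we make no comparison with the homology of \cite{ORS}, which should correspond to the color $1$ in rank one. The group $\Hodd(L)$ is finitely generated in each homological degree. As with Webster's homology for non-minuscule colors, its total rank need not be finite.

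\subsection{Outline}

Section \ref{sec-onh} writes the odd divided difference operators in terms of commuting variables and a Clifford algebra. Section \ref{sec-T} defines a family of tensor product superalgebras over $\Z_2[t]$ and collects the facts we need from the even theory. In Section \ref{sec-unfurl} we prove that the family is flat, with type $B_n$ at the closed point and type $A_{2n}$ at $t=1$. Section \ref{sec-links} builds the link invariant and the spectral sequence.

\section{The odd nilHecke algebra at nonzero eigenvalues}\label{sec-onh}

\subsection{Intertwiners}

We follow \cite[Section 2]{EKL}. The algebra $\ONH_a$ has generators $x_1,\dots,x_a$ and $\partial_1,\dots,\partial_{a-1}$, with
\begin{equation}\label{eq-onh}
\begin{gathered}
\partial_k^2=0,\qquad \partial_k\partial_{k+1}\partial_k=\partial_{k+1}\partial_k\partial_{k+1},\\
x_k\partial_k+\partial_kx_{k+1}=1=\partial_kx_k+x_{k+1}\partial_k .
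\end{gathered}
\end{equation}
Generators on disjoint sets of strands anticommute. The algebra acts on the ring $\OPol_a$ of polynomials in anticommuting variables $x_j$. Put $s_k(x_j)=-x_{s_k(j)}$. Then $\partial_k$ sends $x_k$ and $x_{k+1}$ to $1$, kills the other variables, and satisfies $\partial_k(fg)=\partial_k(f)g+s_k(f)\partial_k(g)$.

The squares $y_j=x_j^2$ are central in $\OPol_a$. Let $D=\OPol_a\otimes_{\Z[y]}\kk(y)$. This is a domain of finite dimension over $\kk(y)$, hence a division ring. The operators $\partial_k$ extend to $D$, since they are linear over symmetric polynomials in the $y_j$. Set
\[
g_{jk}=\frac{x_j-x_k}{y_j-y_k},\qquad g_k=g_{k,k+1},\qquad \varphi_k=\partial_k-g_k .
\]

\begin{lem}\label{lem-int}
As operators on $D$,
\begin{equation}\label{eq-phi}
\begin{gathered}
\varphi_kf=s_k(f)\varphi_k\quad(f\in D),\qquad
\varphi_k^2=-\frac{y_k+y_{k+1}}{(y_k-y_{k+1})^2},\\
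\varphi_k\varphi_{k+1}\varphi_k=\varphi_{k+1}\varphi_k\varphi_{k+1},\qquad
\varphi_k\varphi_l=-\varphi_l\varphi_k\quad(|k-l|>1).
\end{gathered}
\end{equation}
These are defining relations for the algebra generated by $D$ and the $\varphi_k$.
\end{lem}

\begin{proof}
The map $f\mapsto g_kf-s_k(f)g_k$ obeys the same Leibniz rule as $\partial_k$ and has the same values on the $x_j$. So the two are equal, and $\varphi_k(f)=-s_k(f)g_k$. This gives the first relation.

We have $s_k(g_{jl})=-g_{s_k(j)s_k(l)}$ and $g_{jl}=g_{lj}$. Hence $\varphi_k^2=-g_k^2$, which is the second relation. Distant $g_k$ anticommute, which gives the fourth. For $k=1$ the braid relation reduces to $g_{23}g_{13}g_{12}=g_{12}g_{13}g_{23}$. With $p=x_1-x_2$ and $p'=x_2-x_3$, this reads $p'(p+p')p=p(p+p')p'$. It holds because $p^2$ and $p'^2$ are central.

The algebra presented by \eqref{eq-phi} is spanned over $D$ by one product $\varphi_w$ for each $w\in S_a$. The operator $\varphi_w$ is nonzero and is semilinear for the automorphism $w$ of $\kk(y)$. By Dedekind's lemma these operators are independent over $D$, so there are no further relations.
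\end{proof}

\subsection{A Clifford representation}

Let $\Cl_a$ be the $\kk$-algebra on anticommuting generators $c_1,\dots,c_a$ with $c_j^2=1$. Fix $\zeta\in\kk$ with $\zeta^2=-1$. Take commuting variables $z_j$, put $y_j=z_j^2$, and define
\begin{equation}\label{eq-h}
h_k=\frac12\left(\frac1{z_k-z_{k+1}}+\frac{\zeta}{z_k+z_{k+1}}\right)
=\frac{1+\zeta}{2}\cdot\frac{z_k-\zeta z_{k+1}}{y_k-y_{k+1}} .
\end{equation}

\begin{prop}\label{prop-cliff}
Let $F$ be a commutative $\kk(z_1,\dots,z_a)$-algebra with an action of $S_a$ extending the permutation of the $z_j$. Write $\pi_k$ for the simple transpositions, acting on the second factor of $\Cl_a\otimes F$. Then $\ONH_a$ acts on $\Cl_a\otimes F$ by $x_j=c_jz_j$ and
\begin{align}
\partial_k&=g_k-(c_k-c_{k+1})h_k\pi_k \label{eq-d1}\\
&=(c_k-c_{k+1})h_k(1-\pi_k)+\frac{(c_k+c_{k+1})-\zeta(c_k-c_{k+1})}{2(z_k+z_{k+1})}. \label{eq-d2}
\end{align}
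\end{prop}

\begin{proof}
The elements $c_jz_j$ define an action of $D$. By Lemma \ref{lem-int} it suffices to check \eqref{eq-phi} for $\varphi_k=-\gamma_kh_k\pi_k$, where $\gamma_k=c_k-c_{k+1}$.

The first relation follows from $\gamma_kc_j=-c_{s_k(j)}\gamma_k$. The $\gamma_k$ satisfy the braid relation, and distant ones anticommute. The operators $h_k\pi_k$ satisfy the braid relation, and distant ones commute. This gives the last two relations. Finally $\gamma_k^2=2$, so
\[
\varphi_k^2=2h_k\pi_k(h_k)=-\frac12\left(\frac1{(z_k-z_{k+1})^2}+\frac1{(z_k+z_{k+1})^2}\right)=-\frac{y_k+y_{k+1}}{(y_k-y_{k+1})^2}.
\]
The form \eqref{eq-d2} comes from
\[
g_k=\frac{c_k-c_{k+1}}{2(z_k-z_{k+1})}+\frac{c_k+c_{k+1}}{2(z_k+z_{k+1})}.\qedhere
\]
\end{proof}

The factor $z_k-\zeta z_{k+1}$ in \eqref{eq-h} will supply the middle edge of $A_{2n}$.

\section{Tensor product algebras}\label{sec-T}

\subsection{Two root systems}

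Fix $n,r\ge1$. Let $\g=\mathfrak{so}_{2n+1}$, with nodes $I=\{1,\dots,n\}$ and $n$ short. Put $U=\{\pm1,\dots,\pm r\}$ and $\hat I=I\times U$. Join $(i,u)$ to $(i+1,u)$, and join $(n,u)$ to $(n,-u)$. The result is the Dynkin diagram of $\hat\g=\mathfrak{sl}_{2n+1}^{\oplus r}$. Its $s$-th component is the path
\[
(1,s),\dots,(n,s),(n,-s),\dots,(1,-s).
\]
Let $\kappa_n=\sqrt2$ and $\kappa_i=1$ for $i<n$. The elements $E_i=\kappa_i\sum_uE_{i,u}$ and $F_i=\kappa_i\sum_uF_{i,u}$ are Chevalley generators for a diagonal copy of $\g$ in $\hat\g$. A dominant weight $\hat\lambda$ of $\hat\g$ restricts to the weight $\lambda$ with coordinates
\[
\lambda^i=\kappa_i^2\sum_u\hat\lambda^{i,u}.
\]
Every non-spinor dominant weight arises this way. The dual weight $\hat\lambda^*$ has the same restriction as $\hat\lambda$.

A \emph{word} is a sequence of black and red letters. The black letters come from $I$, or else all come from $\hat I$. Each red letter carries a dominant weight of $\hat\g$, which we restrict to $\g$ in the first case. Red letters count as distinct even when their weights agree. A \emph{lift} $\hat w$ of a word $w$ over $I$ replaces each black letter $i$ by some $(i,u)$. We always fix the number $m_i$ of black letters equal to, or lying over, each $i\in I$, and write $m=m_n$.

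A word determines a vector $v_w$ in a tensor product of irreducible modules. Start from $1$ and read from left to right. A red letter tensors on the right with a highest weight vector, and a black letter applies the corresponding $F$. Let $(\,,)$ be the product of the contravariant forms, normalized to be $1$ on highest weight vectors.

\begin{lem}\label{lem-form}
For words $w,w'$ over $I$,
\[
(v_w,v_{w'})=2^m\sum_{\hat w,\hat w'}(v_{\hat w},v_{\hat w'}).
\]
The same holds with a transposition of two tensor factors applied to the first argument.
\end{lem}

\begin{proof}
The highest weight vector of $V_{\hat\lambda}$ generates a copy of $V_\lambda$. Since $E_i$ is adjoint to $F_i$, this embedding preserves the forms. Under it, $v_w=2^{m/2}\sum_{\hat w}v_{\hat w}$.
\end{proof}

\subsection{Diagrammatics}

Let $A=\Z_2[t]$, with $\deg t=4$. For an $A$-module $N$ write $\bar N=N/(2,t)N$, and write $N_\kk=N\otimes_A\kk$ with $t\mapsto1$.

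For distinct letters $a,b$ define
\[
P_{ab}(y,y')=\begin{cases}
y-y'&(a,b)=(i,i+1),\\
\prod_{u}(y'-ut)^{\hat\lambda^{i,u}}&a\text{ red of weight }\hat\lambda,\ b=i,\\
1&\text{otherwise,}
\end{cases}
\]
and put $Q_{ab}(y,y')=P_{ab}(y,y')P_{ba}(y',y)$.

\begin{defn}
The $A$-linear category $\cR$ has the words over $I$ as objects, with identities $e(w)$. Its morphisms are generated by crossings $\psi_k$ of adjacent strands and dots $x_k$ on black strands. Dots on strands labelled $n$, and crossings of two such strands, are odd. All other generators are even. Put $y_k=x_k^2$ on a strand labelled $n$, and $y_k=x_k$ on other black strands. The relations are as follows.
\begin{enumerate}
\item Generators on disjoint sets of strands supercommute.
\item Dots slide through crossings of distinct labels. For two strands labelled $i<n$ we have $\psi_kx_k-x_{k+1}\psi_k=1=x_k\psi_k-\psi_kx_{k+1}$. For two strands labelled $n$ the second line of \eqref{eq-onh} holds.
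\item On labels $(a,b)$, the element $\psi_k^2$ is $0$ if $a=b$, and is $Q_{ab}(y_k,y_{k+1})$ otherwise.
\item The element $\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1}$ vanishes except on labels $(a,b,a)$ with $a\neq b$. There it equals
\[
\frac{Q_{ab}(y_k,y_{k+1})-Q_{ab}(y_{k+2},y_{k+1})}{y_k-y_{k+2}},
\]
multiplied by $x_k-x_{k+2}$ if $a=n$.
\end{enumerate}
We grade $\cR$ by $\deg y_k=4$. A crossing of equal labels has degree opposite to that of a dot, and any other crossing has half the degree of its $Q$.
\end{defn}

On black strands this is the quiver Hecke superalgebra of \cite{KKT}. The usual straightening argument shows that each morphism space is spanned by one minimal diagram for each permutation, times monomials in the dots. In particular it is bounded below, and each graded piece is finitely generated over $\Z_2$.

Let $\mathsf H$ be the tensor product over $A$ of $\ONH_m$ and the nilHecke algebras on $m_1,\dots,m_{n-1}$ strands.

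\begin{lem}\label{lem-ev}
There is a functor from $\cR$ to the algebra $\mathsf H$ given as follows. A dot on the $j$-th strand labelled $i$ goes to $x_j$ in the $i$-th factor. A crossing of equal labels goes to the corresponding $\partial_j$. A crossing with distinct top labels $(a,b)$ goes to $P_{ab}$, evaluated on the $y$'s of its strands.
\end{lem}

\begin{proof}
Relations (1)--(3) are immediate, since the $y$'s commute with all dots and all distant $\partial$'s. Relation (4) is clear for three distinct or three equal labels. For labels $(a,a,b)$ and $(b,a,a)$ it says that $\partial$ commutes with symmetric polynomials in $y_1,y_2$.

For $(a,b,a)$, regard $P_{ab}$ and $P_{ba}$ as polynomials $p$ and $p'$ in the variable of an $a$-strand. By the Leibniz rule,
\[
p(y_1)\,\partial\, p'(y_1)-p'(y_2)\,\partial\, p(y_2)=\partial\big(p(y_1)p'(y_1)\big).
\]
This is the stated value. In the odd case use $\partial(f(y_1))=g_1\cdot(f(y_1)-f(y_2))$.
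\end{proof}

Let $\hat\cR$ be the KLR category over $\kk$ on words over $\hat I$. It has the same relations with every strand even, dots called $\xi$, and
\[
\hat P_{ab}(\xi,\xi')=\begin{cases}
\xi-\xi'&(a,b)=((i,u),(i+1,u))\text{ or }((n,-s),(n,s)),\ s>0,\\
\xi'^{\,\hat\lambda^b}&a\text{ red of weight }\hat\lambda,\ b\text{ black},\\
1&\text{otherwise.}
\end{cases}
\]

\begin{defn}
Fix an order on the red letters. Let $\tilde T$ be the algebra of morphisms in $\cR$ between words with this red order. Let $T$ be its quotient by all $e(w)$ for which $w$ begins with a black letter.

Given two red orders differing by an adjacent transposition, let $\tilde B$ be the bimodule of morphisms between words with these two orders. Let $B$ be its quotient by the same idempotents on either side.

Define $\hat T$ and $\hat B$ in the same way from $\hat\cR$.
\end{defn}

Both $\bar\cR$ and $\hat\cR$ are ordinary KLR categories, so minimal diagrams times dot monomials form bases \cite{KL,Rou}. A minimal diagram in $\tilde T$ has no red crossing, and one in $\tilde B$ has exactly one. The same diagrams are bases of Webster's versions of $\tilde T$ and $\tilde B$, whose relations are among ours \cite[Sections 4 and 6]{Web}. Thus:
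\begin{itemize}
\item $\bar T$ and $\bar B$ are Webster's algebra and braiding bimodule for $\g$ over $\F_2$;
\item $\hat T$ and $\hat B$ are sums of weight blocks of those for $\hat\g$ over $\kk$.
\end{itemize}

Now insert two red letters of weights $\hat\mu,\hat\mu^*$ to the left of a given red order, and call the resulting algebra $T^+$. A word has \emph{cup form} if it is $\hat\mu\,w_0\,\hat\mu^*\,w'$, where $w_0$ is black and takes the highest weight of the module to its lowest weight, and $w'$ is empty or begins with a red letter. Let $T'$ be the quotient of $T^+$ by all words not of cup form. Let $M$ be the algebra $T$ for the single red letter $\hat\mu$ and the lowest weight. Placing diagrams side by side gives a homomorphism from the super tensor product
\begin{equation}\label{eq-concat}
M\otimes T\longrightarrow T'.
\end{equation}
It is onto, since a diagram in which a black strand crosses the second or third red strand passes through a word not of cup form. We use the same notation, with bars or hats, in the two even settings.

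\subsection{Facts from the even theory}

We use the following results of \cite{Web}. They hold for any simple Lie algebra and over any field. Modules are right modules.

\begin{enumerate}
\item[(E1)] (Sections 4--6.) The algebras $T$ are finite dimensional. A finite dimensional module $N$ has a class $[N]$ in the tensor product, with $\dim Ne(w)=(v_w,[N])$. The class of $e(w)T$ is $v_w$. The class of $e(w)B$ is $v_w$ with two factors transposed, this being the braiding at $q=1$. Induction along the addition of a strand on the right acts on classes as the corresponding letter acts on vectors.

\item[(E2)] (Section 7.) The algebra $M$ is a matrix algebra. Its simple module extends to a module $L_\mu$ over the algebra with red letters $\mu,\mu^*$. This module is killed by all words not of cup form, and $[L_\mu]$ is an invariant vector. The bimodule of a leftmost cup is $\bigoplus_wN_w$, where $N_w$ is induced from $L_\mu$ by adding the strands of $w$ on the right. The bimodule of a leftmost cap is its reflection.

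\item[(E3)] (Sections 6 and 8.) Derived tensor product with $B$ is an equivalence, representing a positive braid generator. The functor assigned to a colored oriented tangle depends only on its isotopy class, up to a shift of the two gradings. For a link, the homology is finite dimensional in each internal degree, and its Euler characteristic is the Reshetikhin--Turaev invariant.
\end{enumerate}

\begin{lem}\label{lem-evencup}
In the even theory, \eqref{eq-concat} is an isomorphism. If $f\in M$ is a primitive idempotent, the leftmost cup and cap are given by $fT'$ and $T'f$, up to shift.
\end{lem}

\begin{proof}
Since $[L_\mu]$ is invariant, $[N_w]=[L_\mu]\otimes v_w$. Split a word for $T^+$ as $w_1w_2$, where $w_2$ starts at the third red letter. Move the letters of $w_2$ across the form one at a time, using invariance again. This gives
\[
\dim N_we(w_1w_2)=\dim L_\mu e(w_1)\cdot\dim e(w)Te(w_2).
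\]
So $N=\bigoplus_w N_w$ is a $T'$-module of dimension $\dim L_\mu\cdot\dim T$. It is generated by the subspaces $L_\mu\otimes e(w)$, so it is a quotient of the $M\otimes T$-module $L_\mu\otimes T$. By dimension the two are equal. As $L_\mu\otimes T$ is faithful, \eqref{eq-concat} is injective. Finally $L_\mu\cong fM$.
\end{proof}

The algebra $\hat\g$ is not simple when $r>1$, but it reduces to its summands. Let $w_s$ be obtained from a word $w$ over $\hat I$ by deleting the black letters outside the $s$-th component. Deleting strands in the same way matches the bases of minimal diagrams. Every tuple $(w_s)$ with a common red order occurs. A word begins with a black letter exactly when some $w_s$ does, and it has cup form exactly when all $w_s$ do. Hence
\begin{equation}\label{eq-kunneth}
e(w)\hat Te(w')=\bigotimes_{s=1}^r e(w_s)\,T_s\,e(w'_s),
\end{equation}
where $T_s$ is the algebra for the $s$-th copy of $\mathfrak{sl}_{2n+1}$. The same formula holds for $\hat B$ and $\hat T'$. So the dimension formulas of (E1) and Lemma \ref{lem-evencup} hold for $\hat\g$. Its link homology is the tensor product of $r$ homologies for $\mathfrak{sl}_{2n+1}$.

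\section{Unfurling the odd node}\label{sec-unfurl}

\subsection{The isomorphism}

\begin{lem}\label{lem-free}
\leavevmode
\begin{enumerate}
\item A homogeneous map out of a free graded $A$-module is injective if it is injective after applying $(-)_\kk$.
\item Let $N$ be a graded $A$-module which is bounded below and finitely generated over $\Z_2$ in each degree. Suppose that $\dim\bar N=d<\infty$ and that $N_\kk$ surjects onto a space of dimension $d$. Then $N$ is free of rank $d$ and the surjection is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of a homogeneous element have the form $ct^j$ with $c\in\Z_2$. They vanish if they vanish at $t=1$, which proves (1). For (2), Nakayama's lemma gives a surjection onto $N$ from a free graded module of rank $d$. It is bijective at $t=1$ by dimension, so (1) applies.
\end{proof}

\begin{thm}\label{thm-unfurl}
The algebras $T$ and the bimodules $B$ are free of finite rank over $A$. There are compatible isomorphisms
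\[
T_\kk\cong\Cl_m\otimes\hat T,\qquad B_\kk\cong\Cl_m\otimes\hat B,
\]
which send $e(w)$ to $\sum_{\hat w}e(\hat w)$. The tensor products here are ordinary ones.
\end{thm}

\begin{proof}
\emph{Step 1: a common representation.} Index the $j$-th strand labelled $i$ by the pair $(i,j)$. A lift of a word is then a function $u$ from these pairs to $U$. Let
\[
\cO=\prod_u\kk[[\xi_{i,j}]],
\]
and let $F$ be the product of the fraction fields of its factors. The group $\prod_iS_{m_i}$ acts on both.

In the factor $u$, let $y_{i,j}$ be the square root of $u(i,j)^2+\xi_{i,j}$ with constant term $u(i,j)$. Fix square roots of $1,\dots,r$. Let $z_j$ be the square root of $y_{n,j}$ with constant term $\sqrt s$ if $u(n,j)=s>0$, and $\zeta\sqrt s$ if $u(n,j)=-s$.

For $i<n$, the $i$-th factor of $\mathsf H$ acts on $F$ by the $y_{i,j}$ and their divided differences. The odd factor acts on $\Cl_m\otimes F$ by Proposition \ref{prop-cliff}. By Lemma \ref{lem-ev} we obtain a representation of $\cR_\kk$, with one copy of $\Cl_m\otimes F$ for each word.

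The category $\hat\cR$ acts on the same spaces by its polynomial representation, commuting with $\Cl_m$. The idempotent $e(\hat w)$ projects to a factor of $F$. A crossing $\hat\psi$ of equal labels acts by $(\xi-\xi')^{-1}(1-\pi)$, where $\pi$ exchanges the two strands. A crossing with distinct top labels $(a,b)$ acts by $\hat P_{ab}\pi$ if $a$ and $b$ lie over the same node of $I$, and by $\hat P_{ab}$ otherwise.

Let $\hat\cR^\wedge$ be the completion in which power series in the dots are allowed. It acts faithfully, by the usual triangularity of minimal diagrams with respect to permutations \cite{KL,Rou}.

\emph{Step 2: comparing crossings.} Consider two black strands on which $u$ takes the values $u_1,u_2$. Write $\sim$ for equality up to a unit of the power series ring. We have $y^2-y'^2=\xi-\xi'$ when $u_1=\pm u_2$. Comparing constant terms gives the following.
\begin{itemize}
\item $y-y'\sim\xi-\xi'$ if $u_1=u_2$, and $y-y'\sim1$ otherwise.
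\item For two odd strands, $z+z'\sim1$, and so $z-z'\sim y-y'$.
\item $z-\zeta z'\sim1$ unless $(u_1,u_2)=(-s,s)$ with $s>0$. In that case $z+\zeta z'\sim1$, and so $z-\zeta z'\sim y+y'\sim\xi-\xi'$.
\end{itemize}
We claim that, for every crossing $\psi$ and every lift $\hat w$ of its bottom word,
\begin{equation}\label{eq-compare}
\psi\, e(\hat w)=\alpha\,\hat\psi\, e(\hat w)+\eta\, e(\hat w),
\end{equation}
where $\alpha,\eta\in\Cl_m\otimes\cO$ and $\alpha$ is a unit. There are three cases.

For distinct labels in $\cR$, we have $P_{ab}\sim\hat P$, including when a strand is red. Here $\eta=0$.

For two strands labelled $i<n$, we have $\psi=(y-y')^{-1}(1-\pi)$. If $u_1=u_2$, this is a unit times $\hat\psi$. Otherwise $(y-y')^{-1}$ is a unit and $\hat\psi=\pi$.

For two strands labelled $n$, note that $c_k-c_{k+1}$ is invertible. If $u_1=u_2$, then $h_k\sim(\xi-\xi')^{-1}$ by \eqref{eq-h}, and the claim is \eqref{eq-d2}. Otherwise $g_k$ has no pole, and $h_k\sim\hat P$ for the top labels. The claim is then \eqref{eq-d1}.

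\emph{Step 3: surjections.} The dots of $\cR_\kk$ act by elements of $\Cl_m\otimes\cO$. By \eqref{eq-compare} and faithfulness, the action of $\cR_\kk$ therefore factors through a functor to $\Cl_m\otimes\hat\cR^\wedge$. This functor sends a word to the sum of its lifts.

Dots act nilpotently on $\hat T$ and $\hat B$, because they have positive degree and these spaces are finite dimensional. So $\hat T$ and $\hat B$ are quotients of the completed spaces, and we obtain compatible maps
\[
T_\kk\to\Cl_m\otimes\hat T,\qquad B_\kk\to\Cl_m\otimes\hat B .
\]
By the Chinese remainder theorem, polynomials in the $y_{i,j}$ fill up the image of $\cO$. So the image of the first map contains every $e(\hat w)$, every $\xi$ and every $z_j^{-1}$. It then contains $c_j=x_jz_j^{-1}$. By \eqref{eq-compare} it contains every crossing of $\hat T$. Thus the first map is onto. The second is onto because the red crossings generate $\hat B$ as a bimodule.

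\emph{Step 4: counting.} By (E1) for $\g$ over $\F_2$, (E1) for $\hat\g$ over $\kk$, and Lemma \ref{lem-form},
\[
\dim\bar T=2^m\dim\hat T,\qquad\dim\bar B=2^m\dim\hat B .
\]
Since $\dim\Cl_m=2^m$, Lemma \ref{lem-free}(2) finishes the proof.
\end{proof}

\subsection{Cyclotomic quotients}

The case of one red strand already says something about the odd Grassmannian rings $OH_{a,N}$. By \cite[Section 5]{EKL}, $\ONH_a/(x_1^N)$ is a matrix algebra over $OH_{a,N}$.

\begin{cor}
The algebra
\[
(\ONH_a\otimes A)\Big/\Big(\prod_{s=1}^k(x_1^2-st)\Big)
\]
is a flat deformation of $\ONH_a/(x_1^{2k})$. Its fiber at $t=1$ is semisimple. It is a product of matrix algebras over $\Cl_a$, indexed by the sequences in $\{0,1,2\}^k$ with sum $a$.
\end{cor}

\begin{proof}
Take $n=1$, $r=k$, and one red letter of weight $\sum_s\omega_{(1,s)}$. Lemma \ref{lem-ev} identifies $T$ with the displayed algebra. The $\hat\g$-module is the outer tensor product of $k$ copies of $\mathbb{C}^3$. Its weights are indexed by $\{0,1,2\}^k$ and are all extremal, so the blocks of $\hat T$ are matrix algebras.
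\end{proof}

The cohomology of the ordinary Grassmannian deforms to $\binom{2k}{a}$ points. Its odd analogue deforms instead to a trinomial number of noncommutative points.

\subsection{Cups and caps}

Choose a reduced word $i_1\cdots i_N$ for the longest element of the Weyl group of $\g$. Write the lowest weight vector of $V_\mu$ as $F_{i_N}^{(a_N)}\cdots F_{i_1}^{(a_1)}v_\mu$; it has norm $1$. Let $f\in M$ consist of the red strand followed by thick strands of labels $i_j$ and thicknesses $a_j$. A thick strand is the product of the elements $x_k\psi_k$ along a reduced word for the longest permutation. It is an even idempotent of degree zero \cite[Section 3.2]{EKL}.

By (E1) we have $\dim\bar f\bar M\bar f=1$, so $\bar f$ is primitive in the matrix algebra $\bar M$. Freeness and Nakayama's lemma give
\begin{equation}\label{eq-f}
fMf=A,\qquad MfM=M .
\end{equation}

\begin{prop}\label{prop-cup}
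The map \eqref{eq-concat} is an isomorphism over $A$. The isomorphism of Theorem \ref{thm-unfurl} identifies $T'_\kk$ with the tensor product of a Clifford algebra and $\hat T'$.
\end{prop}

\begin{proof}
Let $\hat w$ lift a word of cup form. Its first black block has as many letters as the height of $\hat\mu+\hat\mu^*$. The only weight of $V_{\hat\mu}$ at that depth is the lowest one. So either $\hat w$ has cup form, or $e(\hat w)=0$ by (E1). Conversely, a word of cup form over $\hat I$ lies over one of cup form. This proves the second claim.

By Lemma \ref{lem-evencup} for $\hat\g$, the two sides of \eqref{eq-concat} now have the same dimension at $t=1$. The map is onto and its source is free, so Lemma \ref{lem-free}(1) applies.
\end{proof}

By \eqref{eq-f} we have $fT'f\cong T$. Define the cup and cap bimodules
\[
\cup=fT',\qquad \cap=T'f .
\]
They are free over $A$, and also free on the side where $T$ acts. By Lemma \ref{lem-evencup}, they reduce modulo $(2,t)$ to Webster's leftmost cup and cap.

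Let $C$ be the tensor product of $b$ cups, starting from the empty word, and let $C^\vee$ be the corresponding product of caps. Let $T''$ be the quotient of $T$ by all words that are not concatenations of $b$ blocks of cup form. Iterating Proposition \ref{prop-cup} gives
\[
T''\cong M_1\otimes\dots\otimes M_b,\qquad C=f''T'',\qquad C^\vee=T''f'',
\]
where $f''=f\otimes\dots\otimes f$. By \eqref{eq-f}, every fiber of $T''$ is a matrix algebra, and the fiber of $C$ is its simple module.

\begin{lem}\label{lem-C}
\leavevmode
\begin{enumerate}
\item $\operatorname{Ext}^1_{\bar T}(\bar C,\bar C)=0$ in all internal degrees.
\item For the weight space containing $C$, the algebra $\Cl_m$ is a matrix algebra. If $S$ is its simple right module, then $C_\kk\cong S\otimes\hat C$ and $C^\vee_\kk\cong S^*\otimes\hat C^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
A self-extension of $\bar C$ is killed by every idempotent that kills $\bar C$. It is therefore a module over the matrix algebra $\bar T''$, and it splits. For (2), we have $T''_\kk\cong\Cl_m\otimes\hat T''$. Both $T''_\kk$ and $\hat T''$ are matrix algebras, with simple modules $C_\kk$ and $\hat C$.
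\end{proof}

\section{Link homology}\label{sec-links}

In this section, complexes are bounded above, with terms that are finitely generated graded projective modules. We write $\simeq$ for homotopy equivalence up to an overall shift of the two gradings. All our algebras and bimodules are free over $A$, so derived tensor products commute with specialization of $A$.

\subsection{Lifting rigid complexes}

\begin{lem}\label{lem-lift}
Let $X,Y$ be complexes over $T$ with $\bar X\simeq\bar Y$. If $\operatorname{Ext}^1(\bar X,\bar X)=0$ in all internal degrees, then $X\simeq Y$.
\end{lem}

\begin{proof}
After a shift, choose a homotopy equivalence $\bar X\to\bar Y$ of degree zero. Lift it termwise to a graded map $\phi$. Let $\mathfrak m=(2,t)$, and suppose that $d\phi\equiv0$ modulo $\mathfrak m^k$. Each $\operatorname{Hom}(X^p,Y^{p'})$ is free over $A$, so
\[
d\phi\equiv\sum_{a+b=k}2^at^b\theta_{ab}\pmod{\mathfrak m^{k+1}}
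\]
for unique $\theta_{ab}\in\operatorname{Hom}^1(\bar X,\bar Y)$. These are cocycles, so by hypothesis $\theta_{ab}=d\bar\eta_{ab}$. Subtracting $\sum2^at^b\eta_{ab}$ from $\phi$ raises $k$ by one.

In each internal degree of a finite free graded $A$-module, the $\mathfrak m$-adic topology is the $2$-adic one. The corrections therefore converge termwise to a chain map. Its cone is acyclic modulo $\mathfrak m$. By Nakayama's lemma, applied from the top degree downward, the cone is contractible.
\end{proof}

\subsection{Invariance}

Color oriented tangles by dominant weights of $\hat\g$. An endpoint carries the color of its strand or the dual, according to orientation. We compose tangles in the order in which bimodules are tensored, and isotopies need not preserve framings.

Call a tangle \emph{initial} if it is isotopic to a sequence of leftmost cups, starting from the empty set, followed by a braid. The braid can be taken positive. Indeed, appending a full twist does not change the isotopy class, and any braid becomes positive after enough full twists. Define \emph{final} tangles symmetrically, using caps.

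Consider a sequence of leftmost cups, leftmost caps and positive braid generators, starting from the empty set. The derived tensor product of the bimodules $\cup,\cap,B$ along it is a complex $X$ of right modules. A sequence ending at the empty set likewise gives a complex $Y$ of left modules.

\begin{lem}\label{lem-trivial}
If the sequence represents an initial tangle $\tau$, then $X=X(\tau)$ depends only on the isotopy class of $\tau$, up to $\simeq$. The same holds for $Y(\tau')$ when $\tau'$ is final.
\end{lem}

\begin{proof}
By (E3), $\bar X$ depends only on $\tau$, and it is the image of $\bar C$ under an equivalence. So $\operatorname{Ext}^1(\bar X,\bar X)=0$ by Lemma \ref{lem-C}(1), and Lemma \ref{lem-lift} applies.

Reflection of diagrams is an anti-automorphism of $\bar T$. It turns $\bar Y$ into the complex $\bar X$ of the reversed sequence. Reversal is a rotation of the tangle in space, so it respects isotopy. The same argument therefore applies to $Y$.
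\end{proof}

For composable tangles $\tau$ initial and $\tau'$ final, put
\[
\langle\tau,\tau'\rangle=X(\tau)\Lot_TY(\tau').
\]
This is a complex of free graded $A$-modules, of finite rank in each homological degree. Lemma \ref{lem-trivial} and associativity give two rules:
\begin{align}
\langle\tau\gamma,\tau'\rangle&\simeq\langle\tau,\gamma\tau'\rangle&&\text{for every braid }\gamma,\label{eq-braid}\\
\langle\tau,\cap\,\tau'\rangle&\simeq\langle\tau\,\cap,\tau'\rangle&&\text{if }\tau\,\cap\text{ is initial.}\label{eq-cap}
\end{align}
Rule \eqref{eq-braid} is direct for a positive generator $\sigma$. The case of $\sigma^{-1}$ follows by applying that case to $\tau\sigma^{-1}$ and $\sigma^{-1}\tau'$. In \eqref{eq-cap}, the tangle $\cap\,\tau'$ is automatically final.

Let $N_b$ consist of $b$ nested cups, and $N_b^\vee$ of $b$ nested caps. If $L$ is the closure of a colored braid $\beta$ on $b$ strands, define
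\[
\cC(L)=\langle N_b(1\otimes\beta),N_b^\vee\rangle .
\]

\begin{thm}\label{thm-inv}
Up to $\simeq$, the complex $\cC(L)$ depends only on the colored oriented link $L$.
\end{thm}

\begin{proof}
We use Markov's theorem for colored braids \cite{Mu}.

Sliding a braid $\gamma$ around the nested cups turns $N_b(1\otimes\gamma)$ into $N_b(\gamma^\dagger\otimes1)$, where $\gamma^\dagger$ is the rotated braid. Sliding it around the caps turns $(\gamma^\dagger\otimes1)N_b^\vee$ into $(1\otimes\gamma)N_b^\vee$. Using \eqref{eq-braid} twice,
\begin{align*}
\langle N_b(1\otimes\gamma\beta),N_b^\vee\rangle
&\simeq\langle N_b(1\otimes\beta),(\gamma^\dagger\otimes1)N_b^\vee\rangle\\
&\simeq\langle N_b(1\otimes\beta\gamma),N_b^\vee\rangle .
\end{align*}

Next let $\beta'$ be a positive or negative stabilization of $\beta$, with the new strand on the innermost cup. Put $\tau=N_{b+1}(1\otimes\beta')$. Write $N_{b+1}^\vee=\gamma\cap N_b^\vee$, where $\gamma$ carries the two middle points to the far left in front of the other strands. By a Reidemeister I move, $\tau\gamma\,\cap$ is isotopic to the initial tangle $N_b(1\otimes\beta)$. Rules \eqref{eq-braid} and \eqref{eq-cap} now give
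\[
\langle\tau,N_{b+1}^\vee\rangle\simeq\langle N_b(1\otimes\beta),N_b^\vee\rangle.\qedhere
\]
\end{proof}

The reduction $\bar\cC(L)$ is Webster's complex for $\g$ over $\F_2$, up to shift. We fix the shift in $\cC(L)$ by matching it with Webster's normalization for the zero framing.

\begin{defn}
The \emph{odd homology} of $L$ is $\Hodd(L)=H\big(\cC(L)/t\,\cC(L)\big)$.
\end{defn}

At $t=0$ the polynomials $P_{ab}$ depend only on the restrictions of the colors to $\g$. So the same is true of $T$, $B$, $\cup$, $\cap$ and $\Hodd(L)$. This proves Theorem \ref{thm-main}(1).

A minimal model of $\cC(L)/t\,\cC(L)$ has the same bigraded rank as the homology of $\bar\cC(L)$. Hence $\Hodd(L)\otimes\kk$ has the Reshetikhin--Turaev invariant of $\mathfrak{so}_{2n+1}$ as its Euler characteristic.

\subsection{The spectral sequence}

Let $\hat H(L)$ be Webster's homology of $L$ for $\hat\g$ over $\kk$, with only its homological grading retained.

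\begin{thm}\label{thm-ss}
Let $L$ be an oriented link colored by dominant weights of $\hat\g=\mathfrak{sl}_{2n+1}^{\oplus r}$, and let $\Hodd(L)$ be taken for the restricted colors. There is a bigraded spectral sequence with
\[
E_1=\Hodd(L)\otimes\kk,\qquad E_\infty\cong\hat H(L).
\]
The differential $d_k$ raises the homological degree by $1$ and lowers the internal degree by $4k$. The pages are link invariants. The isomorphism with $\hat H(L)$ preserves the homological grading up to an overall shift.
\end{thm}

\begin{proof}
Write the two tangles defining $\cC(L)$ with positive braids. Then
\[
\cC(L)\simeq C\Lot_TB_1\Lot_T\cdots\Lot_TB_p\Lot_TC^\vee
\]
for braiding bimodules $B_1,\dots,B_p$. Set $t=1$ and apply Theorem \ref{thm-unfurl} and Lemma \ref{lem-C}(2). The Clifford factors contribute $S\otimes_{\Cl_m}S^*=\kk$. What remains is
\[
\hat C\Lot_{\hat T}\hat B_1\Lot_{\hat T}\cdots\Lot_{\hat T}\hat B_p\Lot_{\hat T}\hat C^\vee .
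\]
This is Webster's complex for $\hat\g$, for a plat presentation of $L$. Thus $H(\cC(L)_\kk)\cong\hat H(L)$.

Now $\cC(L)\otimes_{\Z_2}\kk$ is a complex of finite free graded $\kk[t]$-modules. It is therefore a direct sum of shifts of $\kk[t]$ and of two-term complexes
\[
\kk[t]\xrightarrow{\ t^k\ }\kk[t],\qquad k\ge0,
\]
with finitely many summands in each homological degree. Take the Bockstein spectral sequence for $t$. Its first page is the homology at $t=0$. A two-term summand with $k\ge1$ contributes two generators, which are cancelled by $d_k$. The one-term summands survive, and they are exactly what contributes to the homology at $t=1$. Invariance follows from Theorem \ref{thm-inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Color every component by $\hat\lambda=\sum_{s=1}^r\omega_{(i_s,s)}$. This weight restricts to $\sum_s\varpi_{i_s}$. By \eqref{eq-kunneth}, $\hat H(L)$ is the tensor product of Webster's $\mathfrak{sl}_{2n+1}$ homologies for the colors $\Lambda^{i_s}\mathbb{C}^{2n+1}$. Mackaay and Webster \cite[Theorem A]{MW} identify these, after regrading, with the Khovanov--Rozansky homologies $KR_{2n+1}(L;i_s)$.
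\end{proof}

Combining the spectral sequence with the universal coefficient theorem gives an inequality whose outer terms belong entirely to the even theory.

\begin{cor}
With the shift of Theorem \ref{thm-ss}, in every homological degree $j$,
\[
\dim_{\F_2}H^j\big(\bar\cC(L)\big)\ \ge\ \operatorname{rk}\Hodd^j(L)\ \ge\ \dim_\kk\hat H^j(L).
\]
\end{cor}

Thus Webster's $\mathfrak{so}_{2n+1}$ homology in characteristic $2$ bounds $\mathfrak{sl}_{2n+1}$ homology in characteristic zero. For $n=1$, Webster's theory is the colored Khovanov homology of Cooper and Krushkal \cite{CK,WebG}. So modulo $2$, and in Webster's homological grading, their homology of color $2k$ bounds the $k$-th tensor power of $\mathfrak{sl}_3$ homology degree by degree.

\end{document}
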